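\documentclass[10pt,oneside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\title{Fixed Effects with Multiway Clustered Assignment:\\ Convex Weights, Signs, and Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a binary treatment is assigned with arbitrary dependence within clusters on two dimensions, and with a probability that varies along at most one of them. We show that the two-way fixed effects estimand is a convex average of treatment effects in every finite population, however unbalanced or sparse. We then determine all combinations of fixed effects and clustering dimensions that have this property, and find that triple differences can reverse the sign of the effects. When clusters on one dimension are independent given common shocks, we obtain two further results. Logit, probit, Poisson, and other convex M-estimators with two-way fixed effects have estimands of the correct sign even if clusters are small, and a one-way jackknife gives valid confidence sets for the linear estimand.

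\bigskip
\noindent\textbf{Keywords}: \textit{Design-based inference; Two-way clustering; Two-way fixed effects; Negative weights; Unbalanced panels; Incidental parameters; Triple differences}

\bigskip
\noindent\textbf{JEL classification}: \textit{C21, C23}
\end{abstract}

\section{Introduction}

About one in five empirical articles published in the \emph{American Economic Review} between 2010 and 2012 used a two-way fixed effects (TWFE) regression (de Chaisemartin and D'Haultf\oe uille, 2020). The coefficient from this regression can be negative when every treatment effect is positive. Random assignment is known to remove the problem in a balanced panel whose treatment paths are independent or weakly dependent. Many applications look quite different. Panels have gaps, matched data such as workers and firms leave almost all cells empty, and treatment is correlated along both dimensions. This paper determines when random assignment gives fixed effects regressions a causal interpretation in such data.

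We work in the finite population framework of Abadie et al.\ (2020, 2023), as extended to multiway clustering by Xu and Yap (2024). Potential outcomes are fixed, and uncertainty comes from sampling and assignment. Xu and Yap show that TWFE estimates the average treatment effect (ATE) if the whole population is observed, all cells have the same size, and treatment is the product of two cluster-level lotteries. They suggest that without balance the estimand is not a weighted average of treatment effects in general, and they leave sampling for future work.

We show that the least squares TWFE estimand is a convex average of treatment effects without any of these three conditions. The pattern of observed cells, the sampling scheme, and the dependence of assignments within clusters are all arbitrary. We require that treatment be binary and that its probability vary along at most one dimension, such as time. The weights have an explicit formula, and we bound the distance between the estimator and the estimand in finite samples.

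The difficulty is that the residualized treatment has no closed form in an unbalanced layout, and it depends on the assignments of distant units. We write it as a positive combination of difference-in-differences comparisons along cycles of the graph that links the two sets of clusters. A unit has only two neighbors on a cycle, and their assignments are independent of each other. For a binary treatment this turns the contribution of each cycle into a probability.

The cycle argument does not depend on linearity. Suppose the clusters on one dimension are independent given a set of common shocks, as they are in the design of Xu and Yap. Then the estimand of any smooth convex M-estimator with two-way fixed effects and a monotone score cannot have the wrong sign, despite the incidental parameter problem. For the same designs we give a confidence set for the linear estimand that allows arbitrary treatment effect heterogeneity and a number of fixed effects proportional to the sample size.

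For practice, we classify all combinations of fixed effects, interacted or not, and clustering dimensions according to whether nonnegative weights are guaranteed. Apart from cases in which the regression effectively sees independent cells, TWFE is the only one. In particular, triple differences can have negative weights in an unbalanced panel under the very design for which TWFE cannot.

Our results have limits. As in Xu and Yap, an outcome depends only on the unit's own assignment, so dynamic effects are excluded. The results concern random assignment and say nothing about designs that rest on parallel trends alone. The nonlinear and inference results are proved under conditional independence on one dimension, and not for every two-way clustered design.

The paper is related to three literatures. The first studies negative weights (de Chaisemartin and D'Haultf\oe uille, 2020; Goodman-Bacon, 2021; Strezhnev, 2023). The closest result is due to Arkhangelsky et al.\ (2024, Section 2), who extend Athey and Imbens (2022) and prove that the weights are nonnegative in a balanced panel with a fixed number of periods and identically distributed, weakly dependent treatment paths. Borusyak and Hull (2024) prove convexity with low-dimensional controls. Chen (2024) characterizes when a regression estimand is a contrast of potential outcomes, with weights of either sign, and covers unbalanced panels. The second literature studies two-way clustering and two-sided designs (Menzel, 2021; Xu and Yap, 2024; Davezies et al., 2025; Tian et al., 2026). The third studies regressions with many fixed effects. The graph representation is used by Jochmans and Weidner (2019), and Halkiewicz (2026) uses cycles to construct exact tests. Nonlinear models are usually handled by letting all clusters grow (Fern\'andez-Val and Weidner, 2016). To our knowledge, convexity under general two-way clustering is new even in balanced populations, as are the classification and the sign result for two-way M-estimators.

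\section{Estimands of Fixed Effects Estimators}

\subsection{Setup}

Each unit $i$ of a finite population belongs to a cluster $g(i)$ on dimension $G$ and to a cluster $h(i)$ on dimension $H$. In a panel, a unit is an entity in a period. We call the intersection of a $G$ cluster and an $H$ cluster a cell. Cells may have any size, including zero. Unit $i$ has a random assignment $X_i\in\{0,1\}$, nonstochastic potential outcomes $y_i(0)$ and $y_i(1)$, treatment effect $\tau_i=y_i(1)-y_i(0)$, and realized outcome $Y_i=y_i(X_i)$.

\begin{assumption}\label{as:sample}
The set of sampled units is independent of the vector of assignments.
\end{assumption}

This covers independent sampling, one-way and two-way cluster sampling, and observation of the whole population. We condition on the sample throughout. Its units are labeled $1,\dots,N$. We also write $G$ and $H$ for the numbers of sampled clusters, and $m$ for the size of the largest sampled cluster.

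\begin{assumption}\label{as:twoway}
Two sets of units have independent assignment vectors whenever no cluster, on either dimension, meets both sets.
\end{assumption}

\begin{assumption}\label{as:prob}
The probability $p_i=\PP(X_i=1)$ depends on $i$ only through $h(i)$.
\end{assumption}

\begin{assumption}\label{as:bound}
$|y_i(x)|\le1$ for all $i$ and $x$.
\end{assumption}

Assumption \ref{as:twoway} involves no exchangeability. Correlations within a cluster may have either sign and may differ from pair to pair. Assumption \ref{as:prob} allows a treatment probability that changes over time, as under staggered adoption at random dates. Assumption \ref{as:bound} is a uniform bound, normalized to one. It plays no role in the results on signs.

Let $\cA\subset\mathbb{R}^N$ be the space of vectors of the form $(a_{g(i)}+b_{h(i)})_{i\le N}$, and let $\Pi$ be the orthogonal projection onto $\cA^\perp$. Thus $\Pi X$ is the residual from regressing $X$ on both sets of dummies. The TWFE estimator is
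\[
\hat\tau=\frac{X'\Pi Y}{X'\Pi X},
\]
and we set it to zero if the denominator vanishes. Define
\begin{equation}\label{eq:omega}
\omega_i=\E[X_i(\Pi X)_i],\qquad \Omega=\sum_{i=1}^N\omega_i=\E[X'\Pi X].
\end{equation}
Whenever $\Pi p=0$, as under Assumption \ref{as:prob}, we have $\omega_i=\Cov(X_i,(\Pi X)_i)$ and $\E[X'\Pi y(0)]=0$. If $\Omega>0$, the estimand is therefore
\[
\tau_\omega:=\frac{\E[X'\Pi Y]}{\E[X'\Pi X]}=\sum_{i=1}^N\frac{\omega_i}{\Omega}\,\tau_i .
\]

\subsection{Least Squares}

Form a bipartite graph with one vertex for each cluster and, for each sampled unit $i$, an edge joining $g(i)$ and $h(i)$. A cycle is a closed path that repeats no edge and no vertex. Two units in the same cell form a cycle of length two. A \emph{cycle contrast} is a vector $\chi\in\{-1,0,1\}^N$ that alternates in sign along a cycle and is zero elsewhere. It sums to zero in every cluster, so $\chi\in\cA^\perp$. For a cycle of length four, $\chi'Y$ is the usual difference in differences. The following is the classical conformal decomposition of a network flow (Rockafellar, 1984).

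\begin{lemma}\label{lem:cycle}
Every $f\in\cA^\perp$ is a finite sum $f=\sum_c\lambda_c\chi^c$ of cycle contrasts with $\lambda_c>0$, such that $\chi^c_jf_j>0$ whenever $\chi^c_j\neq0$.
\end{lemma}

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:sample}--\ref{as:prob} hold.
\begin{enumerate}
\item[(1)] $\omega_i\ge0$ for every $i$. More precisely, decompose the $i$th column of $\Pi$ as in Lemma \ref{lem:cycle}. Then every cycle $c$ passes through $i$, $\sum_c\lambda_c=\Pi_{ii}$, and
\[
\omega_i=\sum_c\lambda_c\pi_c .
\]
Here $\pi_c=\PP(X_j=X_k\ne X_i)$ if $c$ has length at least four and $j,k$ are the two neighbors of $i$ on it, and $\pi_c=\PP(X_i=1,X_j=0)$ if $c$ consists of $i$ and $j$.
\item[(2)] If Assumption \ref{as:bound} also holds and $\Omega>0$, then, for an absolute constant $C$ and all $t>0$,
\[
\PP\big(|\hat\tau-\tau_\omega|>t\big)\le C\,(1+t^{-2})\,\frac{mN}{\Omega^2}.
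\]
\end{enumerate}
\end{theorem}

The weight of a unit is one minus its leverage, multiplied by an average probability that its treatment differs from that of its comparison units. A unit on no cycle is absorbed by the fixed effects and has weight zero. If the probabilities $\pi_c$ are at least $\underline\pi$, then $\Omega\ge\underline\pi(N-G-H)$. When $\Omega/N$ is bounded away from zero, part (2) gives $\hat\tau-\tau_\omega=O_p(\sqrt{m/N})$. Consistency then requires only that the largest cluster be a vanishing share of the sample. The fixed effects need not be consistently estimable, and the graph need not be connected.

\begin{remark}
Xu and Yap (2024, Section 5.2) compute the estimand after subtracting the two cluster means from $X_i$ and adding back the overall mean. This transformation equals $\Pi X$ in balanced populations but not in general. Theorem \ref{thm:main} concerns the least squares coefficient itself.
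\end{remark}

The weights are simpler in the design that Xu and Yap study. Let $X_i=1\{e_i<A_{g(i)}B_{h(i)}\}$, where $(A_g)$, $(B_h)$, and $(e_i)$ are independent i.i.d.\ sequences in $[0,1]$ and $e_i$ is uniform. Put $\kappa_1=\V(A_g)\V(B_h)$ and $\kappa_0=\E[A_gB_h(1-A_gB_h)]$. Let $\ell_i=1-\Pi_{ii}$ be the leverage of unit $i$, let $n_i$ be the number of sampled units in its cell, and let $\bar n=\max_in_i$.

\begin{corollary}\label{cor:ate}
In this design, under Assumptions \ref{as:sample} and \ref{as:bound},
\[
\omega_i=\kappa_1(1-n_i\ell_i)+\kappa_0(1-\ell_i).
\]
If $\kappa_0+\kappa_1$ is bounded away from zero and $\bar n(G+H)/N\to0$, then $\hat\tau-N^{-1}\sum_{i=1}^N\tau_i\overset{p}\to0$.
\end{corollary}

With equal cells, $\bar n(G+H)/N=1/G+1/H$, and we recover Proposition 5.2 of Xu and Yap. The corollary shows that balance is not needed. It also covers sampling, since the sample ATE converges to the population ATE under their sampling assumptions.

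\subsection{M-estimators}

In this subsection and in Section 3, we replace Assumptions \ref{as:twoway} and \ref{as:prob} by the following.

\begin{assumption}\label{as:cond}
There is a collection of shocks $\cS$ such that, conditional on $\cS$, the assignment vectors of different $G$ clusters are mutually independent and the vector $(\PP(X_i=1\mid\cS))_{i\le N}$ belongs to $\cA$.
\end{assumption}

The shocks need not be observed. The assumption holds with $\cS=\beta$ if
\[
X_i=\phi_{h(i)}(\alpha_{g(i)},\beta,\varepsilon_{g(i)h(i)},e_i),
\]
where $(\alpha_g)$, $(\varepsilon_{gh})$, and $(e_i)$ are independent i.i.d.\ collections that are independent of $\beta$. This includes the design of Corollary \ref{cor:ate} and the usual latent variable representation of separately exchangeable assignment. It also includes staggered adoption driven by common shocks with any serial dependence.

Let $q_i(y,\eta)$ be a convex loss in the index $\eta$ whose score $\psi_i(y,\eta)=-\partial q_i(y,\eta)/\partial\eta$ is nondecreasing in $y$. Assumption \ref{as:loss} in Appendix A gives the precise conditions. They hold for weighted least squares, logit, probit, Poisson, Huber, and smoothed quantile regression. Define
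\[
Q(\theta)=\inf_{\varphi\in\cA}\sum_{i=1}^Nq_i(Y_i,\theta X_i+\varphi_i),\qquad \bar Q(\theta)=\E[Q(\theta)\mid\cS].
\]
Both functions are finite and convex. The estimator $\hat\theta$ minimizes $Q$, and the estimand $\theta^*$ minimizes $\bar Q$. Since the fixed effects are fitted before the expectation is taken, $\theta^*$ includes all of the incidental parameter bias of Neyman and Scott (1948).

\begin{theorem}\label{thm:nonlinear}
Suppose Assumptions \ref{as:sample}, \ref{as:cond}, and \ref{as:loss} hold.
\begin{enumerate}
\item[(1)] If $\tau_i\ge0$ for all $i$, then $\bar Q$ is nonincreasing on $(-\infty,0]$. If $\tau_i\le0$ for all $i$, then $\bar Q$ is nondecreasing on $[0,\infty)$.
\item[(2)] If $q_i(y,\eta)=\rho_i(y-\eta)$, then $\bar Q$ is nonincreasing on $(-\infty,\min_i\tau_i]$ and nondecreasing on $[\max_i\tau_i,\infty)$.
\item[(3)] If Assumption \ref{as:id} also holds, then $\hat\theta-\theta^*\overset{p}\to0$ conditional on $\cS$.
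\end{enumerate}
\end{theorem}

If $\theta^*$ is unique, part (1) says that $\theta^*\ge0$ when no unit is harmed and $\theta^*\le0$ when no unit is helped. For instance, a misspecified probit with two-way fixed effects and two observations per entity may misstate the size of an effect, but its estimand cannot have the wrong sign. Part (2) places $\theta^*$ between the smallest and the largest effect for any loss that depends only on the residual. With constant effects such estimators have no incidental parameter bias. Arellano et al.\ (2026, Section 3.4) obtain a conclusion of this last kind for one-way fixed effects quantile regression in a location model.

\section{Proposed Variance Estimation}

We return to least squares and maintain Assumption \ref{as:cond}. All probabilities and moments in this section are conditional on $\cS$. This applies in particular to $\omega_i$ and $\Omega$ in \eqref{eq:omega}, and we write $\tau_\cS=\sum_i\omega_i\tau_i/\Omega$ for the resulting estimand. Its weights depend on the realized common shocks.

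The limit theory of Xu and Yap is for a parameter of fixed dimension, and it does not apply here because fitting the fixed effects makes all residuals dependent. We account for this dependence by refitting them without each $G$ cluster in turn. Let $\Pi_{-g}$ be the projection onto the vectors in $\cA^\perp$ that vanish on cluster $g$. It is the residual maker of the sample without that cluster, and $P_g=\Pi-\Pi_{-g}$ is again an orthogonal projection. Define
\[
S(t)=X'\Pi(Y-tX),\qquad \hat V(t)=\sum_{g=1}^G\big[X'P_g(Y-tX)\big]^2 .
\]
With $z$ the $1-\alpha/2$ standard normal quantile, the confidence set is
\[
CS=\{t:\ S(t)^2\le z^2\hat V(t)\}.
\]
It is found by solving a quadratic inequality and uses no knowledge of $\cS$ or of the assignment probabilities. Let $m_G$ be the size of the largest $G$ cluster, and put
\[
\sigma^2=\V(S(\tau_\cS)),\qquad \Lambda=m_G+\max_g\E\big[X'P_gX+Y'P_gY\big].
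\]
The quantities $X'P_gX$ and $Y'P_gY$ are the amounts by which the residual sums of squares of $X$ and $Y$ fall when cluster $g$ is dropped.

\begin{theorem}\label{thm:inference}
Suppose Assumptions \ref{as:sample}, \ref{as:bound}, and \ref{as:cond} hold, $\Omega>0$, and $\sigma>0$. Then $\tau_\cS$ is a convex average of the $\tau_i$, and for an absolute constant $C$:
\begin{enumerate}
\item[(1)] $\sup_s|\PP(S(\tau_\cS)\le s\sigma)-\Phi(s)|\le C\sqrt{\Lambda/\sigma}$;
\item[(2)] $\PP(\tau_\cS\in CS)\ge1-\alpha-C\sqrt{\Lambda/\sigma}$;
\item[(3)] if $\Lambda\sqrt G/\Omega\to0$, then $\sup_{t\in CS}|t-\tau_\cS|=O_p(\Lambda\sqrt G/\Omega)$.
\end{enumerate}
\end{theorem}

There is no separate restriction on leverages or on the number and sizes of the $H$ clusters. If $\Lambda$ is of order $m_G$ and $\sigma^2$ is at least of order $N$, the errors in (1) and (2) vanish when $m_G^2/N\to0$. In a balanced panel with one unit per cell, $\Lambda\le6H$, so this holds when $H/G\to0$. In a square panel the bound is informative only if $\sigma^2/N\to\infty$.

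\begin{remark}
Assignment may be clustered on both dimensions, yet the jackknife runs over one. The $H$ fixed effects absorb the influence of the common shocks on the treatment probabilities, and their influence on the weights is part of the target.
\end{remark}

Jackknife variances are known to be conservative in expectation (Efron and Stein, 1981). Mikusheva et al.\ (2025) and Koles\'ar et al.\ (2026) develop leave-out inference for clustered quadratic forms in linear models. Theorem \ref{thm:inference} uses the same kind of estimator and bounds its coverage error without a model for the outcomes.

\section{Fixed Effects in Practice}

\subsection{General Specifications}

Suppose now that each unit carries a label on each of $K$ dimensions. For $F\subset\{1,\dots,K\}$, an $F$-cell is a maximal set of units whose labels agree on all dimensions in $F$. A specification is a nonempty family $\cF$ of such sets, none of which contains another. The regression includes a dummy for each $F$-cell with $F\in\cF$, and $\Pi$, $\hat\tau$, and $\omega_i$ are defined as before. Let $F_\cap$ and $F_\cup$ be the intersection and the union of the members of $\cF$.

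Given a second family $\cC$, we call the assignment $\cC$-clustered if two disjoint sets of units have independent assignments whenever no $C$-cell with $C\in\cC$ meets both. Theorem \ref{thm:main} concerns $\cF=\cC=\{\{1\},\{2\}\}$.

\begin{theorem}\label{thm:class}
The weights $\omega_i$ are nonnegative in every population, and for every $\cC$-clustered binary assignment with a common treatment probability, if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $C\cup F_\cap\supset F_\cup$ for every $C\in\cC$;
\item[(ii)] $\cF$ has exactly two members, and $C\cup F_\cap$ contains one of them for every $C\in\cC$.
\end{enumerate}
In all other cases there is a sequence of populations, made of independent blocks of a fixed size, in which every $\tau_i$ is positive and $\hat\tau$ converges in probability to a negative number.
\end{theorem}

Case (i) includes independent assignment with any fixed effects, and a single set of fixed effects with any clustering. Case (ii) is TWFE, possibly run within strata, with assignment clustered on the fixed effect dimensions or more finely. The guarantee is lost if a third set of additive fixed effects is included while assignment is clustered on one of the three dimensions. It is also lost in a regression with individual and time effects if assignment may be arbitrarily dependent within states. The theorem is about worst cases, and particular populations or designs outside (i) and (ii) can still have nonnegative weights.

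\subsection{Triple Differences}

The triple differences regression includes group-stratum, group-time, and stratum-time effects. Xu and Yap (2024, Section 5.5) consider the assignment $X_{ght}=A_gB_h\,Post_t$, where $A_g$ and $B_h$ are independent fair coins. Example B.1 gives a panel with three periods and missing observations in which this design produces a normalized weight of $-1/4$. All treatment effects there are at least $1/10$, and the estimator converges to $-1/8$. For triple differences with missing cells, the signs of the weights should therefore be checked. If the design is known, the weights are the diagonal of $\Pi\,\V(X)$.

\subsection{Other Treatments and Probabilities}

Neither restriction on the treatment in Theorem \ref{thm:main} can be dropped. In Example B.2 the treatment is a product of two cluster shocks and takes three values. Every potential outcome function is increasing, and the TWFE coefficient is negative even in a balanced population. In Example B.3 the treatment is binary and its probability varies additively along both dimensions. The fixed effects remove all confounding, but one weight is negative.

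\section{Conclusion}

With a binary treatment that is randomly assigned and clustered on the fixed effect dimensions, the TWFE estimand is a convex average of treatment effects for every pattern of observed cells. No specification with three or more sets of fixed effects has this guarantee, unless dependence is effectively confined to its finest cells. When clusters on one dimension are independent given common shocks, convex M-estimators preserve the sign of the effects, and a one-way jackknife supports inference on the linear estimand. Confidence sets with normal critical values under Assumption \ref{as:twoway} alone, and inference for the nonlinear estimands, remain open.

\appendix
\numberwithin{equation}{section}
\numberwithin{assumption}{section}

\section{Notation and Regularity Conditions}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. A subscript $g$ on a vector in $\mathbb{R}^N$ selects the entries of cluster $g$.

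\begin{assumption}\label{as:loss}
For each $i$ and each $y\in\{y_i(0),y_i(1)\}$, the function $q_i(y,\cdot)$ is convex, continuously differentiable, and bounded below on $\mathbb{R}$. For each $\eta$, the score $\psi_i(y,\eta)$ is nondecreasing in $y$.
\end{assumption}

\begin{assumption}\label{as:id}
Along the sequence of samples and realizations of $\cS$, the function $\bar Q$ has a minimizer $\theta^*$, and for every $\epsilon>0$:
(i) $\liminf N^{-1}[\bar Q(\theta^*\pm\epsilon)-\bar Q(\theta^*)]>0$;
(ii) $\V(Q(\theta)\mid\cS)=o(N^2)$ at $\theta=\theta^*$ and $\theta=\theta^*\pm\epsilon$.
\end{assumption}

Assumption \ref{as:id} is used only in Theorem \ref{thm:nonlinear}(3). Its condition (ii) holds for uniformly Lipschitz losses $\rho_i(y-\eta)$ under Assumption \ref{as:bound} if $m_G/N\to0$. Indeed, redrawing the assignments of one cluster then changes $Q(\theta)$ by at most a constant times the cluster size, and \eqref{eq:ES} below applies.

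\section{Supplementary Material}

\noindent\textbf{Example B.1:}
Take three groups (rows), three strata (columns), and three periods. There is one unit at each of the 17 positions that carry a number below:
\[
v_{\cdot\cdot1}=\begin{pmatrix}1&-1&\cdot\\-1&1&\cdot\\ \cdot&\cdot&\cdot\end{pmatrix},\quad
v_{\cdot\cdot2}=\begin{pmatrix}1&\cdot&-1\\ \cdot&-1&1\\-1&1&\cdot\end{pmatrix},\quad
v_{\cdot\cdot3}=\begin{pmatrix}-2&1&1\\1&\cdot&-1\\1&-1&\cdot\end{pmatrix}.
\]
A vector is orthogonal to the triple differences dummies exactly when it sums to zero over each index with the other two held fixed. The units of period 1 form a single cycle, as do those of period 2. Such a vector therefore equals $a\,v_{\cdot\cdot1}$ and $b\,v_{\cdot\cdot2}$ in these periods. The sum over time at $(g,h)=(2,2)$ forces $a=b$, and the other sums over time determine period 3. Since $v$ meets all the constraints, $\Pi=vv'/20$.

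Let $X_{ght}=A_gB_h1\{t\ge2\}$ with independent fair coins. Then $v'X=-(A_1-A_2)(B_1-B_2)$, so
\[
\omega_{112}=-\tfrac1{20}\E[A_1(A_1-A_2)]\,\E[B_1(B_1-B_2)]=-\tfrac1{320},\qquad \Omega=\tfrac1{20}\E[(v'X)^2]=\tfrac1{80}.
\]
Set $y(0)=0$, $\tau_{112}=1$, and all other effects to $1/10$. Take many independent copies with new groups and strata and the same three periods. No dummy links two copies, so the law of large numbers gives $\hat\tau\overset{p}\to-\frac14+\frac54\cdot\frac1{10}=-\frac18$.

\bigskip
\noindent\textbf{Example B.2:}
Let $A_g$ and $B_h$ be independent and uniform on $\{1,2\}$. Let $X_i=A_{g(i)}B_{h(i)}$ and $y_i(x)=-1/x$. Since $1/a=(3-a)/2$ for $a\in\{1,2\}$,
\[
Y_i=-\tfrac14X_i+\tfrac34A_{g(i)}+\tfrac34B_{h(i)}-\tfrac94 .
\]
Hence $\hat\tau=-1/4$ whenever $X'\Pi X>0$, although $y_i$ is strictly increasing.

\bigskip
\noindent\textbf{Example B.3:}
In a $2\times2$ layout, let $X_{12},X_{21},X_{22}$ be independent with means $1/2,1/2,3/4$, and let $X_{11}=X_{12}X_{21}$. Assumption \ref{as:twoway} holds, and $p\in\cA$ because $1/4+3/4=1/2+1/2$. However, $\omega_{11}=\frac14(\frac3{16}-\frac18-\frac18)=-\frac1{64}$.

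\section{Proofs}

In Sections C.1 and C.2, $C$ is an absolute constant whose value may change from line to line. We use two standard results. The first is the Efron--Stein inequality (Efron and Stein, 1981; Steele, 1986). If $Z$ is a square integrable function of independent random vectors, and $Z^{(k)}$ is its value after the $k$th vector is replaced by an independent copy, then
\begin{equation}\label{eq:ES}
\V(Z)\le\tfrac12\sum_k\E[(Z^{(k)}-Z)^2].
\end{equation}
The second is Stein's bound (Ross, 2011, Proposition 1.2 and Theorem 3.1). If $|\E[Zf(Z)-f'(Z)]|\le\epsilon$ for all bounded $f$ with $|f'|\le1$ and $|f''|\le2$, then $\sup_s|\PP(Z\le s)-\Phi(s)|\le C\sqrt\epsilon$.

\subsection{Proofs for Section 2}

\noindent\textbf{Proof of Lemma \ref{lem:cycle}:}
Direct edge $j$ from $g(j)$ to $h(j)$ if $f_j>0$, and in the opposite direction if $f_j<0$. Discard it if $f_j=0$. Because $f$ sums to zero in every cluster, each vertex with an incoming edge has an outgoing edge. If $f\ne0$, there is therefore a directed cycle, and the signs of $f$ alternate along it. Let $\chi$ be the contrast with these signs, and let $\lambda$ be the smallest $|f_j|$ on the cycle. Then $f-\lambda\chi\in\cA^\perp$ has a smaller support, and its nonzero entries have the same signs as those of $f$. The result follows by induction.\qed

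\begin{lemma}\label{lem:var}
Suppose Assumption \ref{as:twoway} holds. Let $U_i$ and $W_i$ be functions of $X_i$ with values in $[-1,1]$, and let $\Gamma$ be a nonrandom matrix with $\|\Gamma\|\le1$. Then $\V(U'\Gamma W)\le48mN$.
\end{lemma}

\noindent\textbf{Proof:}
Let $Z_{ij}=\Gamma_{ij}U_iW_j$, and let $e(i,j)$ be the set of at most four clusters that contain $i$ or $j$. For a set $u$ of clusters, let $Z^u$ be the sum of the $Z_{ij}$ with $e(i,j)\supset u$. The variables $Z_{ij}$ and $Z_{kl}$ are independent if $e(i,j)\cap e(k,l)=\emptyset$. Moreover, $1\{e\ne\emptyset\}=\sum_{\emptyset\ne u\subset e}(-1)^{|u|+1}$ for any finite set $e$. Hence
\[
\V(U'\Gamma W)=\sum_{u\neq\emptyset}(-1)^{|u|+1}\V(Z^u)\le\sum_{|u|\in\{1,3\}}\E[(Z^u)^2].
\]
For sets of units $I$ and $J$, write $[I,J]=\sum_{i\in I,j\in J}Z_{ij}$. If $I$ ranges over disjoint sets of size at most $m$, then the Cauchy--Schwarz inequality and $\|\Gamma\|\le1$ give
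\begin{equation}\label{eq:blocks}
\sum_I[I,J]^2\le m|J|,\qquad\sum_I[J,I]^2\le m|J|.
\end{equation}

Let $\mathcal N$ be the whole sample. For $u=\{c\}$ we have $Z^u=[c,\mathcal N]+[\mathcal N,c]-[c,c]$. By \eqref{eq:blocks}, the squares of each of the three terms sum over $c$ to at most $2mN$. These sets contribute at most $18mN$.

If $|u|=3$ and $Z^u$ is a nonempty sum, then $u=\{c,d,d'\}$, where $d\ne d'$ lie on one dimension and $c$ on the other. In that case $Z^u$ is the sum, over the two orderings of $(d,d')$, of
\[
[c\cap d,d']+[d,c\cap d']-[c\cap d,c\cap d'].
\]
Apply \eqref{eq:blocks} with $I$ ranging over cells. The squares of the three terms sum over ordered triples $(c,d,d')$ to at most $2mN$, $2mN$, and $mN$. Since $Z^u$ has six terms, these sets contribute at most $30mN$.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:main}:}
(1) Let $f=\sum_c\lambda_c\chi^c$ be the $i$th column of $\Pi$. Since $\Pi\chi^c=\chi^c$, we have $\chi^c_i=f'\chi^c$. This is positive because the signs of $\chi^c$ agree with those of $f$. So $\chi^c_i=1$ for every $c$, and $\sum_c\lambda_c=f_i=\Pi_{ii}$. Also,
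\begin{equation}\label{eq:cyclecov}
\omega_i=\Cov(X_i,f'X)=\sum_c\lambda_c\,\Cov(X_i,X'\chi^c).
\end{equation}

If $c$ consists of $i$ and $j$, then $p_i=p_j$, and the covariance equals $p_i-\E[X_iX_j]=\PP(X_i=1,X_j=0)$.

Otherwise let $j$ and $k$ be the neighbors of $i$ on the cycle, with $g(j)=g(i)$ and $h(k)=h(i)$. A cycle visits each vertex once, so no other unit on it shares a cluster with $i$. Its length is at least four, so $j$ and $k$ share no cluster. By Assumption \ref{as:twoway},
\[
\Cov(X_i,X'\chi^c)=\Cov(X_i,X_i-X_j-X_k)=\Cov(X_i-X_j,\,X_i-X_k).
\]
By Assumption \ref{as:prob}, $X_i-X_k$ has mean zero. The last covariance is therefore the mean of $(X_i-X_j)(X_i-X_k)$. For binary variables this product equals $1\{X_j=X_k\neq X_i\}$.

(2) By part (1), $|\tau_\omega|\le2$, so the entries of $Y-\tau_\omega X$ are bounded by 3. The variable $X'\Pi(Y-\tau_\omega X)$ has mean zero, and by Lemma \ref{lem:var} its variance is at most $432mN$. The variable $X'\Pi X$ has mean $\Omega$ and variance at most $48mN$. If $|\hat\tau-\tau_\omega|>t$, then either $X'\Pi X<\Omega/2$ or $|X'\Pi(Y-\tau_\omega X)|>t\Omega/2$. Chebyshev's inequality gives the bound.\qed

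\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:ate}:}
In this design,
\begin{align*}
\Cov(X_i,X_j)={}&\V(A_g)(\E B_h)^2\,1\{g(i)=g(j)\}+(\E A_g)^2\V(B_h)\,1\{h(i)=h(j)\}\\
&+\kappa_1\,1\{i,j\text{ share a cell}\}+\kappa_0\,1\{i=j\}.
\end{align*}
As vectors indexed by $j$, the first two terms lie in $\cA$ and are removed by $\Pi$. The $i$th column of $I-\Pi$ lies in $\cA$, so it equals $\ell_i$ throughout the cell of $i$. This gives the formula for $\omega_i$.

Let $\kappa=\kappa_0+\kappa_1$ and $\delta=\bar n(G+H)/N$. Then $0\le\omega_i\le\kappa$. Since $\sum_i\ell_i=\dim\cA\le G+H$, we also have $\Omega\ge\kappa N(1-\delta)$. Both probability vectors $(\omega_i/\Omega)_i$ and $(1/N)_i$ dominate $(\omega_i/(\kappa N))_i$, whose total mass is at least $1-\delta$. Hence $|\tau_\omega-N^{-1}\sum_i\tau_i|\le4\delta$. Finally $m/N\le\delta$, and Theorem \ref{thm:main}(2) applies.\qed

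\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:nonlinear}:}
We condition on $\cS$ and first assume that $\tau_i\ge0$ for all $i$.

\emph{Step 1: residuals.} The infimum that defines $Q$ need not be attained, so we define residuals through a subgradient. Fix a value of $X$. The function
\[
\Psi(u)=\inf_{\varphi\in\cA}\sum_iq_i(Y_i,u_i+\varphi_i)
\]
is finite and convex on $\mathbb{R}^N$, and it is constant along $\cA$. Let $-r$ be a subgradient at zero, and write $r=r(X)$. Then $r\in\cA^\perp$, and
\begin{equation}\label{eq:subgrad}
Q(\theta)=\Psi(\theta X)\ge Q(0)-\theta X'r .
\end{equation}

For every $\eta\in\mathbb{R}^N$ we have $\sum_i[q_i(Y_i,\eta_i)+r_i\eta_i]\ge\Psi(\eta)+r'\eta\ge\Psi(0)$. This bound is approached along any sequence $\varphi^n\in\cA$ that approaches the infimum $\Psi(0)$, because $r'\varphi^n=0$. The sum is separable, so each $\varphi^n_i$ is a minimizing sequence for $\eta\mapsto q_i(Y_i,\eta)+r_i\eta$, a continuously differentiable convex function that is bounded below. Its derivative tends to zero along such a sequence. Indeed, a finite limit point is a minimizer, and at an infinite limit point a nonzero limiting slope would send the function to $\pm\infty$. Thus
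\begin{equation}\label{eq:scorelimit}
\psi_i(Y_i,\varphi^n_i)\to r_i\quad\text{for every }i.
\end{equation}

\emph{Step 2: changing one cluster.} This step follows the style of comparative statics for network flows in Granot and Veinott (1985). Let $X$ and $\tilde X$ differ only in cluster $g$, and use tildes for the objects that belong to $\tilde X$. Put $d=X-\tilde X$ and $f=r-\tilde r\in\cA^\perp$. We claim that $d'f\ge0$. It is enough to show that $d'\chi\ge0$ for each contrast $\chi$ in the decomposition of $f$ from Lemma \ref{lem:cycle}.

Suppose that $\chi_id_i\le0$ for every $i$ on the cycle. Since $Y_i-\tilde Y_i=\tau_id_i$, we then have $\chi_i(Y_i-\tilde Y_i)\le0$. By \eqref{eq:scorelimit}, for large $n$ and every $i$ on the cycle,
\[
\chi_i\big[\psi_i(Y_i,\varphi_i^n)-\psi_i(\tilde Y_i,\tilde\varphi_i^n)\big]>0 .
\]
The score is nondecreasing in its first argument and nonincreasing in its second. It follows that $\chi_i(\varphi^n_i-\tilde\varphi^n_i)<0$ all along the cycle. This contradicts $\chi\in\cA^\perp$. Hence $\chi_id_i=1$ for some $i$. The cycle has at most two units in cluster $g$, and $d$ vanishes outside that cluster. Therefore $d'\chi\ge1-1=0$.

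\emph{Step 3: averaging.} Let $X^{(g)}$ be $X$ with the assignments of cluster $g$ redrawn independently. Since $\E[X]\in\cA$, and since $(X,X^{(g)})$ has the same law as $(X^{(g)},X)$,
\[
\E[X'r(X)]=\sum_g\E\big[(X-X^{(g)})'r(X)\big]=\frac12\sum_g\E\big[(X-X^{(g)})'(r(X)-r(X^{(g)}))\big]\ge0 .
\]
By \eqref{eq:subgrad}, $\bar Q(\theta)\ge\bar Q(0)$ for all $\theta\le0$. Together with convexity, this proves the first claim of part (1). The second claim follows on replacing $X$ by $1-X$ and $\theta$ by $-\theta$, since $\cA$ contains the constants.

For part (2), note that $Q(t+\theta)$ is the objective at $\theta$ for the potential outcomes $y_i(x)-tx$. Apply part (1) with $t=\min_i\tau_i$ and with $t=\max_i\tau_i$.

For part (3), Assumption \ref{as:id} and Chebyshev's inequality show that $Q(\theta^*\pm\epsilon)>Q(\theta^*)$ with probability approaching one. On that event, convexity places every minimizer of $Q$ within $\epsilon$ of $\theta^*$.\qed

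\subsection{Proofs for Section 3}

\noindent\textbf{Proof of Theorem \ref{thm:inference}:}
Equation \eqref{eq:cyclecov} holds conditional on $\cS$. Exactly one other unit $j$ of each cycle lies in cluster $g(i)$, so the covariance there equals $\V(X_i)-\Cov(X_i,X_j)$. It is nonnegative because, for nondegenerate binary $X_i$,
\[
\Cov(X_i,X_j)=\V(X_i)\big(\E[X_j\mid X_i=1]-\E[X_j\mid X_i=0]\big).
\]
Thus $\tau_\cS$ is a convex average and $|\tau_\cS|\le2$.

In the rest of the proof, $g$ and $k$ both index $G$ clusters. Let $x=X-\E[X]$, let $x^*$ be an independent copy of $x$, and let $\E_g$ integrate over $x_g$ only. Let $D$ be the diagonal matrix with entries $\tau_i-\tau_\cS$, so that $\|D\|\le4$. Then $Y-\tau_\cS X=\mu+Dx$ for a nonrandom $\mu$, and $S:=S(\tau_\cS)=x'\Pi(\mu+Dx)$ has mean zero. Since $P_g\E[X]=0$, the definition of $\Lambda$ gives
\begin{equation}\label{eq:Lambda}
\E\|P_gx\|^2+\|P_g\mu\|^2+\E\|P_gDx\|^2\le C\Lambda .
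\end{equation}

\emph{Step 1: decomposition.} Let $\Gamma$ be $\Pi D+D\Pi$ with its diagonal blocks set to zero, so that $\|\Gamma\|\le16$. Let $a_g$ be $x_g'(\Pi\mu)_g+x_g'(\Pi D)_{gg}x_g$ minus its mean. Put $b_{gk}=x_g'\Gamma_{gk}x_k$ and $b_g=\sum_kb_{gk}$. Then
\[
S=\sum_g\big(a_g+\tfrac12b_g\big),\qquad\sigma^2=\sum_g\big(\E[a_g^2]+\tfrac12\E[b_g^2]\big),
\]
with $\E[a_gb_g]=0$ and $\E[b_g^2]=\sum_k\E[b_{gk}^2]$. Because $(\Pi\mu)_g=(P_g\mu)_g$, \eqref{eq:Lambda} gives $|a_g|\le C\Lambda$.

For any $u,v\in[-1,1]^N$, the $G\times G$ matrix with entries $u_g'\Gamma_{gk}v_k$ has norm at most $16m_G$. In particular, $\sum_kb_{gk}^2\le C\Lambda^2$. Given $x_g$, the $b_{gk}$ are independent with mean zero, so expanding the fourth power yields $\E[b_g^4]\le C\Lambda^2\E[b_g^2]$. Hence, for $t\in[0,1]$, the variables $T_{g,t}=a_g+tb_g$ satisfy
\begin{equation}\label{eq:moments}
\sum_g\E[T_{g,t}^2]\le2\sigma^2,\qquad\sum_g\E[T_{g,t}^4]\le C\Lambda^2\sigma^2 .
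\end{equation}

Let $J_t=\sum_gT_{g,t}^2$. Replacing $x_k$ by $x_k^*$ changes $T_{g,t}$, for $g\ne k$, by $t\beta_{gk}$, where $\beta_{gk}=x_g'\Gamma_{gk}(x_k^*-x_k)$. The matrix $(\beta_{gk})$ has norm at most $16m_G$, and $\E[\beta_{gk}^2]=2\E[b_{gk}^2]$. By \eqref{eq:ES} and \eqref{eq:moments},
\begin{equation}\label{eq:J}
\V(J_t)\le C\sum_k\E\Big[T_{k,t}^4+\Big(\sum_gT_{g,t}\beta_{gk}\Big)^2+\Big(\sum_g\beta_{gk}^2\Big)^2\Big]\le C\Lambda^2\sigma^2 .
\end{equation}

\emph{Step 2: normal approximation.} Write $F_g=T_{g,1}$ and $T_g=T_{g,1/2}$. Then $S=\sum_gT_g$, $\E_gT_g=0$, and $S-F_g=\E_gS$ does not depend on $x_g$. For $f$ as in Stein's bound, a Taylor expansion gives
\[
\E\Big[\frac S\sigma f\Big(\frac S\sigma\Big)\Big]=\sum_g\E\Big[\frac{T_g}\sigma\Big\{f\Big(\frac S\sigma\Big)-f\Big(\frac{S-F_g}\sigma\Big)\Big\}\Big]=\E\Big[f'\Big(\frac S\sigma\Big)\sum_g\frac{T_gF_g}{\sigma^2}\Big]+R,
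\]
where $|R|\le\sigma^{-3}\sum_g\E[|T_g|F_g^2]\le C\Lambda/\sigma$ by \eqref{eq:moments} and the Cauchy--Schwarz inequality. The sum $\sum_gT_gF_g=J_{1/2}+(J_1-J_0)/4$ has mean $\sigma^2$, and its standard deviation is at most $C\Lambda\sigma$ by \eqref{eq:J}. Stein's bound now gives part (1).

\emph{Step 3: the jackknife.} The $g$th jackknife term is $x'P_g(\mu+Dx)=S-x'\Pi_{-g}(\mu+Dx)$, and the subtracted quantity does not depend on $x_g$. The term therefore equals $F_g+c_g$, where $c_g=\E_g[x'P_g(\mu+Dx)]$. Thus
\begin{equation}\label{eq:lower}
\hat V(\tau_\cS)\ge J_1+2\sum_g\xi_g,\qquad\xi_g:=F_gc_g,\qquad\E_g\xi_g=0 .
\end{equation}
The operators $\partial_k=I-\E_k$ are commuting orthogonal projections on $L^2$, and $\partial_g\xi_g=\xi_g$. Hence
\begin{equation}\label{eq:second}
\E\Big[\Big(\sum_g\xi_g\Big)^2\Big]=\sum_{g,k}\E[(\partial_k\xi_g)(\partial_g\xi_k)]\le\sum_{g,k}\E[(\partial_k\xi_g)^2].
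\end{equation}
This is a discrete form of the second-order Stein inequality in Bellec and Zhang (2021). We will show that
\begin{equation}\label{eq:goal}
\sum_k\E[(\partial_k\xi_g)^2]\le C\Lambda^2\,\E[F_g^2]\quad\text{for each }g.
\end{equation}

Fix $g$. Let $x_{[k]}\in\mathbb{R}^N$ equal $x$ on cluster $k$ and zero elsewhere. Put $W_k=(P_gx_{[k]},P_gDx_{[k]})$ and $W=(w,\bar w)=\sum_{k\ne g}W_k$. Then $\|W_k\|^2\le C\Lambda$, and $\sum_k\E\|W_k\|^2\le C\Lambda$ by \eqref{eq:Lambda}. Up to a constant of size at most $4m_G$, we have $c_g=w'(P_g\mu+\bar w)$. So
\begin{equation}\label{eq:c}
|c_g|\le C(\Lambda+\|W\|^2).
\end{equation}
Let a superscript $(k)$ indicate that $x_k$ is replaced by $x_k^*$. For any vector $u$, we have $\sum_k[(x^*_k-x_k)'u_k]^2\le m_G\|u\|^2$. Applying this to the two linear terms of $c_g^{(k)}-c_g$, and bounding the quadratic term directly, gives
\begin{equation}\label{eq:dc}
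\sum_{k\ne g}(c_g^{(k)}-c_g)^2\le C\Lambda\Big(\Lambda+\|W\|^2+\sum_{k\ne g}\big(\|W_k\|^2+\|W_k^{(k)}\|^2\big)\Big).
\end{equation}

We also need the following moment bounds, for $\nu=1,2$:
\begin{equation}\label{eq:mixed}
\E\|W\|^{2\nu}\le C\Lambda^\nu,\qquad\E[F_g^2\|W\|^{2\nu}]\le C\Lambda^\nu\E[F_g^2],\qquad\E\Big[F_g^2\sum_{k\ne g}\|W_k\|^2\Big]\le C\Lambda\E[F_g^2].
\end{equation}
Since $a_g$ is independent of $(W_k)_{k\neq g}$, it suffices to prove them with $b_g$ in place of $F_g$. Given $x_g$, the pairs $(b_{gk},W_k)$ with $k\ne g$ are independent with mean zero. Expand each conditional expectation as a sum over cluster indices. Terms in which some index occurs only once vanish. In the remaining terms, bound inner products by products of norms and group by the pattern of equal indices. An index that carries $s\le2$ factors $b_{gk}$ and $t$ factors $W_k$, with $s+t\ge2$, contributes at most
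\[
\sum_{k\neq g}\E\big[|b_{gk}|^s\|W_k\|^t\mid x_g\big]\le C\,\E[b_g^2\mid x_g]^{s/2}\Lambda^{t/2},
\]
where the case $s=1$ uses the Cauchy--Schwarz inequality. Multiplying these bounds and averaging over $x_g$ proves \eqref{eq:mixed}. Its first bound also holds with $W-W_k$ in place of $W$.

By \eqref{eq:c} and \eqref{eq:mixed}, the term $k=g$ in \eqref{eq:goal} is at most $C\Lambda^2\E[F_g^2]$. For $k\ne g$, we have $\E[(\partial_k\xi_g)^2]=\frac12\E[(\xi_g^{(k)}-\xi_g)^2]$ and
\[
\xi_g^{(k)}-\xi_g=F_g(c_g^{(k)}-c_g)+\beta_{gk}c_g^{(k)} .
\]
The second moments of the first term sum over $k$ to at most $C\Lambda^2\E[F_g^2]$. This follows from \eqref{eq:dc}, \eqref{eq:mixed}, and the independence of $x^*$ and $F_g$. For the second term, $|c_g^{(k)}|\le C(\Lambda+\|W-W_k\|^2)$, and $W-W_k$ is independent of $\beta_{gk}$. Its second moment is therefore at most $C\Lambda^2\E[b_{gk}^2]$. Summing over $k$ proves \eqref{eq:goal}.

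\emph{Step 4: coverage and length.} The lower bound in \eqref{eq:lower} has mean $\E[J_1]\ge\sigma^2$. By \eqref{eq:moments}, \eqref{eq:J}, \eqref{eq:second}, and \eqref{eq:goal}, its variance is at most $C\Lambda^2\sigma^2$. Let $\epsilon=\sqrt{\Lambda/\sigma}$, which we may assume is at most $1/2$. Chebyshev's inequality gives $\PP(\hat V(\tau_\cS)<(1-\epsilon)\sigma^2)\le C\epsilon^2$. With part (1),
\[
\PP(\tau_\cS\notin CS)\le2\Phi(-z\sqrt{1-\epsilon})+C\epsilon\le\alpha+C\epsilon .
\]
This is part (2).

For part (3), the bounds above give $\E[F_g^2]+\E[c_g^2]+\E\|P_gx\|^4\le C\Lambda^2$. Hence $|S|$, $\hat V(\tau_\cS)^{1/2}$, and $\zeta:=\{\sum_g(X'P_gX)^2\}^{1/2}$ are all $O_p(\Lambda\sqrt G)$. Lemma \ref{lem:var}, with single units as the clusters of the second dimension, gives $\V(X'\Pi X)\le48m_GN\le48G\Lambda^2$. So $(X'\Pi X-z\zeta)/\Omega\overset{p}\to1$. By the triangle inequality, every $t\in CS$ satisfies
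\[
|t-\tau_\cS|\,(X'\Pi X-z\zeta)\le|S|+z\hat V(\tau_\cS)^{1/2},
\]
which proves the claim.\qed

\subsection{Proofs for Section 4}

Call a population \emph{rigid} if the vectors orthogonal to all the dummies are the multiples of a single vector $v$ that has no zero entry. Arrays of this kind are familiar from the study of hierarchical log-linear models (e.g., Bernstein and Sullivant, 2017).

\begin{lemma}\label{lem:rigid}
If $\cF$ has at least three members and $k\in F_\cup\setminus F_\cap$, then some rigid population contains three units whose labels differ only on dimension $k$.
\end{lemma}

\noindent\textbf{Proof:}
Call a subset of $F_\cup$ \emph{absorbed} if it is contained in a member of $\cF$. A vector is orthogonal to the dummies exactly when it sums to zero in every cell of every absorbed set. In each construction below, the labels that are not mentioned are held constant. Only absorbed subsets of the varying dimensions then matter.

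Let $S$ be a minimal unabsorbed set, so that $|S|\ge2$. If only the dimensions in $S$ vary, the constraints say that the sum over each single dimension is zero. If $|S|=2$, the $2\times2$ square is rigid. If $|S|\ge3$ and $s\in S$, take the product of the population in Example B.1, with $s$ in the role of time, and $\{1,2\}^{|S|-3}$. This product is rigid, with vector $v\otimes(1,-1)\otimes\dots\otimes(1,-1)$, and three of its units differ only on $s$. Denote it by $\mathcal P(S,s)$.

\emph{Case 1: $k$ belongs to a minimal unabsorbed set $S$ with $|S|\ge3$.} Take $\mathcal P(S,k)$.

In the remaining cases, let $J$ be the set of $j\in F_\cup$ for which $\{j,k\}$ is unabsorbed, and let $L=F_\cup\setminus(J\cup\{k\})$. Some $F\in\cF$ omits $k$, and then $F\cup\{k\}$ is unabsorbed. It contains a minimal unabsorbed set, which must contain $k$, so $J\ne\emptyset$. The absorbed sets that contain $k$ are exactly the sets $A\cup\{k\}$ with $A$ an absorbed subset of $L$.

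\emph{Case 2: $L$ is unabsorbed.} Choose a minimal unabsorbed $S\subset L$ and some $j\in J$. Let $w$ be the vector of alternating signs on the cube $\{1,2\}^S$, and fix three distinct points $z_1,z_2,z_3$ of the cube. For each $(a,b)\in\{1,2\}\times\{3,4\}$, take a copy of the cube with $k$-label $(a,b)$. Give it $j$-label $a$ at $z_1$, $b$ at $z_2$, and $0$ elsewhere.

The constraints that involve $k$ hold exactly when the vector equals $\alpha_{ab}w$ on copy $(a,b)$, for some numbers $\alpha_{ab}$. The dummies of dimension $j$ force $\sum_b\alpha_{ab}=\sum_a\alpha_{ab}=0$, which determines $\alpha$ up to scale. For such $\alpha$, the sum over $k$ vanishes at every combination of the other labels, so all remaining constraints hold. The population is rigid, and the four copies of $z_3$ differ only on $k$.

\emph{Case 3: $L$ is absorbed.} Then $L\cup\{k\}$ is the only member of $\cF$ that contains $k$, and every other member meets $J$. We first find a rigid population with at least three units in one $(L\cup\{k\})$-cell.

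If some minimal unabsorbed set $S$ has $|S|\ge3$, then it omits $k$ and contains some $s\in J$, and we take $\mathcal P(S,s)$. If $J$ contains an unabsorbed pair, we take the square on that pair.

Otherwise every minimal unabsorbed set pairs an element of $J$ with an element of $L\cup\{k\}$. Suppose each $l\in L$ were paired with all of $J$ or with none of it. Then $\cF$ would have only two members, namely $L\cup\{k\}$ and the union of $J$ with the unpaired elements. So there are $l\in L$ and $j_1,j_2\in J$ such that $\{l,j_1\}$ is unabsorbed and $\{l,j_2\}$ is absorbed. The maximal absorbed subsets of $\{k,l,j_1,j_2\}$ are $\{k,l\}$, $\{l,j_2\}$, and $\{j_1,j_2\}$. Take eight units with labels $(a,b,c)\in\{1,2\}^3$ on $(l,j_1,j_2)$. Give them $k$-label $0$ if $a=1$, and $1\{b=c\}$ if $a=2$. The constraints of $\{l,j_2\}$ and $\{j_1,j_2\}$ hold exactly for the vectors $\alpha_c(-1)^{a+b}$. Those of $\{k,l\}$ then hold exactly when $\alpha_1=\alpha_2$. This population is rigid, and its four units with $a=1$ form one $(L\cup\{k\})$-cell.

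In each of the three situations, let $1,\dots,n$, with $n\ge3$, be the units of such a cell. Give them distinct new $k$-labels. Add units $1',\dots,n'$, where $i'$ has the labels of $i$ on $L\cup\{k\}$ and all the added units share one set of new labels on $J$. The new $(L\cup\{k\})$-cells $\{i,i'\}$ impose $v_{i'}=-v_i$. For every other $F\in\cF$, the old $F$-cells are unchanged and the added units form one new $F$-cell. This imposes $\sum_{i\le n}v_i=0$, which is the constraint of the cell that was split. The enlarged population is therefore rigid, and $1',\dots,n'$ differ only on $k$.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:class}:}
\emph{Sufficiency.} Each dummy is supported in one $F_\cap$-cell, so $\Pi$ is block diagonal over these cells. Since $\omega_i=\sum_j\Pi_{ij}\Cov(X_i,X_j)$, we may restrict attention to one block. Within a block, units that share a $C$-cell also share a $(C\cup F_\cap)$-cell.

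Under (ii), Assumption \ref{as:twoway} therefore holds for the two partitions defined by $\cF$, and Theorem \ref{thm:main}(1) applies.

Under (i), the units of the block that are correlated with $i$ lie in its $F_\cup$-cell, on which all dummies are constant. Let $n$ be the size of that cell and $\ell=1-\Pi_{ii}$. Then $\Pi_{jj'}=1\{j=j'\}-\ell$ for $j,j'$ in the cell, and $n\ell\le1$ because $\Pi$ is positive semidefinite. Hence $\omega_i\ge(1-n\ell)\V(X_i)\ge0$.

\emph{Necessity.} Suppose (i) and (ii) both fail. Then $\cF$ has at least two members. We first find a rigid population with three units in one $C$-cell for some $C\in\cC$. If $\cF=\{F_1,F_2\}$, then some $C\cup F_\cap$ omits both a dimension $k_1\in F_1\setminus F_2$ and a dimension $k_2\in F_2\setminus F_1$, and we take the square on $(k_1,k_2)$. If $\cF$ has more members, then some $C$ omits a dimension $k\in F_\cup\setminus F_\cap$, and we use Lemma \ref{lem:rigid}.

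In this population $\Pi=vv'/\|v\|^2$. Label the three units so that $|v_1|\le|v_2|\le|v_3|$. Let $X_1$ be a fair coin. For $j=2,3$, set $X_j=X_1$ if $v_1v_j<0$, and $X_j=1-X_1$ otherwise. Assign all other units by independent fair coins. This assignment is $\cC$-clustered with common probability $1/2$, and
\[
\omega_1=\frac{|v_1|\,(|v_1|-|v_2|-|v_3|)}{4\|v\|^2}<0 .
\]
In particular $v'X$ is not constant, so $\Omega>0$. Set $y(0)=0$ and $\tau_1=1$, and let all other effects be positive and small enough that $\sum_i\omega_i\tau_i<0$. Take independent copies of the population with new labels on every dimension. Every member of $\cF$ is nonempty, so no dummy links two copies. By the law of large numbers, $\hat\tau\overset{p}\to\sum_i\omega_i\tau_i/\Omega<0$.\qed

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
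\item Abadie, A., S. Athey, G. W. Imbens, and J. M. Wooldridge (2020). Sampling-based versus design-based uncertainty in regression analysis. \emph{Econometrica} 88, 265--296.
\item Abadie, A., S. Athey, G. W. Imbens, and J. M. Wooldridge (2023). When should you adjust standard errors for clustering? \emph{Quarterly Journal of Economics} 138, 1--35.
\item Arellano, M., A. Higgins, and M. Weidner (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.
\item Arkhangelsky, D., G. W. Imbens, L. Lei, and X. Luo (2024). Design-robust two-way-fixed-effects regression for panel data. \emph{Quantitative Economics} 15, 999--1034.
\item Athey, S. and G. W. Imbens (2022). Design-based analysis in difference-in-differences settings with staggered adoption. \emph{Journal of Econometrics} 226, 62--79.
\item Bellec, P. C. and C.-H. Zhang (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Annals of Statistics} 49, 1864--1903.
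\item Bernstein, D. I. and S. Sullivant (2017). Unimodular binary hierarchical models. \emph{Journal of Combinatorial Theory, Series B} 123, 97--125.
\item Borusyak, K. and P. Hull (2024). Negative weights are no concern in design-based specifications. \emph{AEA Papers and Proceedings} 114, 597--600.
\item Chen, J. (2024). Potential weights and implicit causal designs in linear regression. arXiv:2407.21119.
\item Davezies, L., X. D'Haultf\oe uille, and Y. Guyonvarch (2025). Analytic inference with two-way clustering. arXiv:2506.20749.
\item de Chaisemartin, C. and X. D'Haultf\oe uille (2020). Two-way fixed effects estimators with heterogeneous treatment effects. \emph{American Economic Review} 110, 2964--2996.
\item Efron, B. and C. Stein (1981). The jackknife estimate of variance. \emph{Annals of Statistics} 9, 586--596.
\item Fern\'andez-Val, I. and M. Weidner (2016). Individual and time effects in nonlinear panel models with large $N$, $T$. \emph{Journal of Econometrics} 192, 291--312.
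\item Goodman-Bacon, A. (2021). Difference-in-differences with variation in treatment timing. \emph{Journal of Econometrics} 225, 254--277.
\item Granot, F. and A. F. Veinott (1985). Substitutes, complements and ripples in network flows. \emph{Mathematics of Operations Research} 10, 471--497.
\item Halkiewicz, S. M. S. (2026). Exact inference in fixed-effect regressions with concentrated identifying variation. arXiv:2608.04839.
\item Jochmans, K. and M. Weidner (2019). Fixed-effect regressions on network data. \emph{Econometrica} 87, 1543--1560.
\item Koles\'ar, M., P. Min, W. Wang, and Y. Zhang (2026). Cluster-robust inference for quadratic forms. arXiv:2602.13537.
\item Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica} 89, 2143--2188.
\item Mikusheva, A., M. S\o lvsten, and B. Jing (2025). Estimation and exclusion restrictions in clustered linear models. arXiv:2508.12860.
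\item Neyman, J. and E. L. Scott (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.
\item Rockafellar, R. T. (1984). \emph{Network Flows and Monotropic Optimization}. Wiley.
\item Ross, N. (2011). Fundamentals of Stein's method. \emph{Probability Surveys} 8, 210--293.
\item Steele, J. M. (1986). An Efron--Stein inequality for nonsymmetric statistics. \emph{Annals of Statistics} 14, 753--758.
\item Strezhnev, A. (2023). Decomposing triple-differences regression under staggered adoption. arXiv:2307.02735.
\item Tian, P., J. Liu, L. Shi, and P. Ding (2026). Causal inference in two-sided randomization designs: factorial regression, two-way clustering, and covariate adjustment. arXiv:2609.22761.
\item Xu, R. and L. Yap (2024). Clustering with potential multidimensionality: inference and practice. arXiv:2411.13372.
\end{list}

\end{document}
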